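\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\KS}{\mathsf{KS}}
\newcommand{\KSp}{\mathsf{KS}^{+}}
\newcommand{\SKS}{\mathsf{SKS}}
\newcommand{\true}{\mathsf{t}}
\newcommand{\false}{\mathsf{f}}
\newcommand{\dn}[1]{\mathsf{#1}{\downarrow}}
\newcommand{\up}[1]{\mathsf{#1}{\uparrow}}
\newcommand{\sw}{\mathsf{s}}
\newcommand{\med}{\mathsf{m}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\rk}{\operatorname{rk}}
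\newcommand{\New}{\operatorname{New}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\Con}{{\textstyle\bigwedge}}
\newcommand{\infr}[3]{#1\,\dfrac{#2}{#3}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\noindent\textbf{\Large Resolution Without Sharing}

\vfill
\begin{center}
\begin{minipage}{13cm}
\textbf{\small Abstract}\hspace{1ex}\footnotesize
System $\KS$ is the minimal local deep inference system for classical
propositional logic. It has no cut and no rule for using a derived
formula twice. Whether it can efficiently simulate dag-like resolution
has been an open problem, and the known translations are exponential.
We show that a resolution refutation of size $n$ translates into a
$\KS$ proof of size $n^{O(\log n)}$, and into a proof of polynomial
size if its width is bounded. Quasipolynomial bounds also hold for
resolution over conjunctions of polylogarithmic size, and for dag-like
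cut-free sequent proofs of formulae of polylogarithmic depth. Finally,
we answer a question of Bruscoli and Guglielmi: $\KS$ with substitution
is polynomially equivalent to $\KS$ with substitution and
co-contraction. The proofs rest on the reduction of contraction and
co-contraction to atomic form, which lets us pay for sharing one atom
at a time.
\end{minipage}
\end{center}

\vfill
\begin{center}
\begin{minipage}{13cm}
\renewcommand{\contentsname}{\small Table of Contents}
\footnotesize
\tableofcontents
\end{minipage}
\end{center}
\end{titlepage}

\section{Introduction}

A proof that uses its intermediate results several times can be
exponentially smaller than any proof that does not. Resolution is the
standard example. A clause obtained by the rule
\[
\frac{C\vee x\qquad D\vee\bar x}{C\vee D}
\]
may serve as a premise any number of times, so a refutation is a
directed acyclic graph, and unfolding this graph into a tree is
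expensive. In deep inference the corresponding mechanism is an
inference rule, \emph{co-contraction}:
\[
\infr{\up c}{S\{R\}}{S\{R\wedge R\}}\quad.
\]
System $\KS$ of Br\"unnler and Tiu \cite{BruTiu,Bru} has neither this
rule nor cut. Its proofs are chains of formulae, each used once. One
may therefore expect that $\KS$ simulates only the tree-like version
of resolution.

We show that it simulates the dag-like version too, at quasipolynomial
cost. A refutation of size $n$ and depth $d$ translates into a $\KS$
proof of size $n^{O(\log d)}$. For resolution over conjunctions of at
most $k$ atoms the bound is $n^{O(k\log d)}$
(Theorem~\ref{thm:res}). For dag-like cut-free sequent proofs it is
$n^{O(r\log d)}$, where $r$ is the nesting depth of conjunctions in
the conclusion (Theorem~\ref{thm:seq}). For refutations of any fixed
width the translation can be made polynomial
(Theorem~\ref{thm:width}). This decides the simulation problem for
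resolution up to the difference between polynomial and
quasipolynomial. We do not obtain a polynomial simulation for
unbounded width, and that question stays open.

The translation has two ingredients:
\begin{enumerate}
\item \emph{Atomicity}. The medial rule reduces contraction and
  co-contraction to atoms \cite{BruTiu,Bru}. Consequently,
  co-contraction can be removed by copying atoms, without copying
  subproofs. The cost depends only on the number of routes by which
  an atom can travel through the proof.
\item \emph{Bypassing}. Most atoms in a clause take no part in a given
  resolution step, but a step-by-step translation copies and merges
  them all the same. We translate a segment of the refutation into a
  derivation that produces only what is \emph{new} at the end of the
  segment. Everything else is led around the segment. When segments
  are composed by repeated halving, each atom meets only
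  logarithmically many places at which it can be copied.
\end{enumerate}

The relation between deep inference and resolution is among the open
problems listed by Bruscoli and Guglielmi \cite{BruGug}. Guglielmi
\cite{GugRes} had outlined a simulation of resolution with multisets.
Polynomial simulations of dag-like resolution and of dag-like cut-free
sequent systems were stated by Das in \cite{DasCiE} and withdrawn in
the journal version \cite{Das15}. That paper proves polynomial
simulations for the multiset and the tree-like versions of resolution,
also over conjunctions. To our knowledge these were the strongest
results available. With co-contraction the picture is different:
Je\v r\'abek \cite{Jer}, building on \cite{AGP}, showed that cut-free
deep inference then quasipolynomially simulates Frege systems; see
also \cite{BGGP}.

Several of our tools are borrowed. Tracing atoms through a derivation
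is the method of atomic flows of Guglielmi and Gundersen
\cite{GugGun}. That the number of paths controls the cost of removing
co-contraction is due to Das \cite{Das15}, who also used
divide-and-conquer arguments to keep this number quasipolynomial
\cite{Das14,Das16}. Reading a refutation backwards as a case analysis
is standard \cite{Pud}, and halving walks in a graph is the idea of
Savitch's theorem \cite{Sav}. What we add is the bypassing
construction with its analysis, and a second construction for bounded
width.

Atomicity also gives a short answer to another question from
\cite{BruGug}. It asks for the relative strength of $\KS$ with
substitution, with and without co-contraction. The two systems are
polynomially equivalent (Theorem~\ref{thm:sub}).

Section~\ref{sec:cos} fixes the formalism. Section~\ref{sec:paths}
introduces paths and case graphs, and turns every case graph into a
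derivation with few paths. Section~\ref{sec:sim} contains the
simulations.

\section{The Calculus of Structures}\label{sec:cos}

We work in Guglielmi's calculus of structures \cite{Gug}, with the
rules of \cite{Bru} written in infix notation.

\begin{Definition}
  An \emph{atom} is a propositional variable or its negation.
  \emph{Formulae} are built from atoms and the units $\false,\true$ by
  the binary connectives $\vee,\wedge$. The De Morgan dual of $R$ is
  written $\bar R$. The relation $=$ is the least congruence that
  makes both connectives associative and commutative and satisfies
  \[
  R\vee\false=R,\qquad R\wedge\true=R,\qquad
  \true\vee\true=\true,\qquad \false\wedge\false=\false .
  \]
  The empty conjunction is $\true$ and the empty disjunction is
  $\false$. A \emph{context} $S\{\ \}$ is a formula with one hole.
\end{Definition}

\begin{figure}[t]
\begin{center}
\fbox{\parbox{.92\textwidth}{
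\[
\infr{\dn{ai}}{S\{\true\}}{S\{a\vee\bar a\}}\qquad\quad
\infr{\dn{aw}}{S\{\false\}}{S\{a\}}\qquad\quad
\infr{\dn{ac}}{S\{a\vee a\}}{S\{a\}}
\]
\[
\infr{\sw}{S\{(R\vee U)\wedge T\}}{S\{(R\wedge T)\vee U\}}\qquad\quad
\infr{\med}{S\{(R\wedge U)\vee(T\wedge V)\}}{S\{(R\vee T)\wedge(U\vee V)\}}
\]
\[
\infr{\up{ai}}{S\{a\wedge\bar a\}}{S\{\false\}}\qquad\quad
\infr{\up{aw}}{S\{a\}}{S\{\true\}}\qquad\quad
\infr{\up{ac}}{S\{a\}}{S\{a\wedge a\}}
\]
}}
\end{center}
\caption{System $\SKS$. The first two rows form system $\KS$.}
\label{fig:sks}
\end{figure}

\begin{Definition}
  The rules in Figure~\ref{fig:sks} are called, row by row,
  \emph{identity}, \emph{weakening}, \emph{contraction};
  \emph{switch}, \emph{medial}; \emph{cut}, \emph{co-weakening},
  \emph{co-contraction}. We put $\KSp=\KS\cup\{\up{aw},\up{ac}\}$.

  A \emph{derivation} is a sequence of formulae, its \emph{lines}, in
  which each line follows from the previous one by a rule or by $=$.
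  The first line is the \emph{premise} and the last line the
  \emph{conclusion}. A \emph{proof} is a derivation with premise
  $\true$. A derivation is \emph{monotone} if it contains neither
  identity nor cut. The \emph{size} of a formula or derivation is the
  number of its occurrences of atoms and units.
\end{Definition}

We write $R\to T$ for a derivation from $R$ to $T$. A derivation in
$\SKS$ can be placed in any context. It can also be \emph{dualised},
by reversing the order of its lines and replacing each by its dual.
The dual of a monotone derivation is monotone.

The following is the reduction to atomic form from \cite{BruTiu,Bru}.
For the size bound see \cite{BruGug}.

\begin{Proposition}\label{prop:general}
  For every formula $R$ there are derivations, of size polynomial in
  the size of $R$, for the general rules
  \[
  \begin{array}{lll}
  \dn i:\ \true\to R\vee\bar R,\quad &
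  \dn w:\ \false\to R,\quad &
  \dn c:\ R\vee R\to R,\\[.5ex]
  & \up w:\ R\to\true, &
  \up c:\ R\to R\wedge R .
  \end{array}
  \]
  Each consists of switches, medials, equations, and one instance of
  the corresponding atomic rule for each atom occurrence in $R$.
\end{Proposition}

We use the general rules as abbreviations for these derivations. In
particular, $\false\to\true$ stands for
$\false=(\true\vee\true)\wedge\false\to(\true\wedge\false)\vee\true=\true$.

\begin{Notation}
  \emph{Distributing} $T$ means applying the derivation
  \[
  T\wedge(R_1\vee\dots\vee R_j)\ \to\
  (T\wedge R_1)\vee\dots\vee(T\wedge R_j)\qquad(j\ge1).
  \]
  It makes $j$ copies of $T$ by $\up c$ and moves them into place by
  switches. The $R_i$ are not copied. \emph{Factoring} an atom $a$
  means applying a medial and a contraction:
  \[
  (a\wedge R)\vee(a\wedge T)\ \to\ (a\vee a)\wedge(R\vee T)\ \to\
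  a\wedge(R\vee T).
  \]
\end{Notation}

\section{Derivations with Few Paths}\label{sec:paths}

\subsection{Removing Co-Contraction Atom by Atom}

\begin{Definition}
  In each step of a derivation in $\KSp$ we \emph{link} atom
  occurrences of the upper line to atom occurrences of the lower line.
  Occurrences in the context, and all occurrences in a switch or
  medial, are linked one-to-one in the evident way. For a step $=$ we
  fix a sequence of applications of the equations and use the
  bijection that it induces. In $\dn{ac}$ and $\up{ac}$ the single
  occurrence is linked to both copies. The atoms created by $\dn{ai}$
  and $\dn{aw}$ have no link upwards, and the atom erased by $\up{aw}$
  has no link downwards.

  A \emph{path} is a sequence of linked occurrences in consecutive
  lines. It is \emph{complete} if it starts in the premise or at an
  atom created by an identity, and ends in the conclusion.
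\end{Definition}

Dualising a monotone derivation reverses its paths, and so preserves
the number of complete paths.

\begin{Example}\label{ex:diamond}
  The derivation
  \[
  a\ \to\ a\wedge(b\vee\bar b)\ \to\ (a\wedge b)\vee(a\wedge\bar b)
  \ \to\ a\vee a\ \to\ a
  \]
  distinguishes two cases and merges them again. It has two complete
  paths, and $j$ repetitions of it have $2^j$. This happens although
  $a$ has nothing to do with the case distinction.
\end{Example}

The next lemma is a form of the normalisation bound of Das
\cite{Das15}. We include a direct proof.

\begin{Lemma}\label{lem:copy}
  If $F$ has a proof in $\KSp$ of size $n$ with $\mu$ complete paths,
  then $F$ has a proof in $\KS$ of size $(n+\mu)^{O(1)}$.
\end{Lemma}

\begin{proof}
  For an atom occurrence $o$, let $p(o)$ be the number of paths from
  an atom created by an identity to $o$. Let $q(o)$ be the number of
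  paths from $o$ to the conclusion. Then $p(o)q(o)\le\mu$. Write $a^q$
  for the conjunction of $q$ copies of $a$, and put
  \[
  a\langle p,q\rangle=
  \begin{cases}
    \false & \text{if } p=0,\\
    \true & \text{if } p>0 \text{ and } q=0,\\
    a^q\vee\dots\vee a^q\quad(p\text{ times}) & \text{otherwise.}
  \end{cases}
  \]
  Throughout the proof, replace each occurrence $o$ of an atom $a$ by
  $a\langle p(o),q(o)\rangle$. Every line grows by a factor of at most
  $\max(1,\mu)$. Occurrences that are linked one-to-one have the same
  $p$ and $q$. Hence switches, medials and equations remain correct,
  and the two contexts of an atomic step remain identical. We repair
  the atomic steps as follows.
  \begin{enumerate}
  \item A contraction becomes
    $a\langle p_1,q\rangle\vee a\langle p_2,q\rangle
    =a\langle p_1+p_2,q\rangle$, which is an equation.
  \item A co-contraction becomes
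    $a\langle p,q_1+q_2\rangle\to
    a\langle p,q_1\rangle\wedge a\langle p,q_2\rangle$. This is an
    equation if one of $p,q_1,q_2$ is zero. Otherwise it is derived by
    $p-1$ medials.
  \item The atom created by a weakening has $p=0$, so the step becomes
    $\false=\false$.
  \item The atom erased by a co-weakening has $q=0$, so the step
    becomes $\true=\true$ or $\false\to\true$.
  \item An identity becomes
    $\true\to a\langle1,q\rangle\vee\bar a\langle1,q'\rangle$ with
    $q,q'\le\mu$. If $q=0$ or $q'=0$, use $\dn w$. Otherwise write
    $\true$ as a conjunction of $q'$ copies of $\true$, and turn each
    copy into $a^q\vee\bar a$ by $\dn i$ and contractions on $\bar a$.
    Switches give $a^q\vee\dots\vee a^q\vee\bar a^{q'}$, and $\dn c$
    gives $a^q\vee\bar a^{q'}$.
  \end{enumerate}
  In the last line every occurrence has $q=1$, and $a\langle
  p,1\rangle$ is turned back into $a$ by contractions or a weakening.
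  Each repair is a derivation in $\KS$ whose size, apart from its
  context, is polynomial in $\mu$.
\end{proof}

\subsection{Case Graphs}

A case graph describes a case analysis in which different cases may
lead to the same situation. Each node carries the facts that are known
there. A step either forgets facts or splits one fact into two cases.

\begin{Definition}\label{def:graph}
  A \emph{case graph} has a finite set of \emph{items}. An item $P$
  carries a formula, also written $P$, and a natural number $\rk P$,
  its \emph{rank}. Different items may carry the same formula. The
  graph itself is finite, directed and acyclic, and has a root. Every
  node $v$ is labelled by a set $\Gamma_v$ of items and is of one of
  three kinds.
  \begin{enumerate}
  \item A \emph{sink} has no successor.
  \item An \emph{idle} node has one successor $v'$, and
    $\Gamma_{v'}\subseteq\Gamma_v$.
  \item A \emph{branching} node has successors $v_0,v_1$, possibly
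    equal. It comes with a \emph{principal item} $P\in\Gamma_v$, with
    sets $\Delta_0,\Delta_1$ of items of rank less than $\rk P$ such
    that $\Gamma_{v_i}\subseteq\Gamma_v\cup\Delta_i$, and with a
    \emph{local derivation}
    \[
    P\ \to\ \Con\Delta_0\vee\Con\Delta_1
    \]
    that uses only $\dn w$, $\up w$ and equations.
  \end{enumerate}
  The \emph{size} of the graph is the sum of the number of nodes, the
  sizes of the items and the sizes of the local derivations. Its
  \emph{depth} is the greatest number of edges on a directed walk, and
  its \emph{rank} is the greatest rank of an item.
\end{Definition}

Following a case graph node by node gives a monotone derivation of
polynomial size from the label of the root to the disjunction of the
labels of the sinks. As in Example~\ref{ex:diamond}, it may have
exponentially many paths. We now build a larger derivation with far
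fewer paths.

\subsection{Bypassing}

Fix a case graph of size at most $n$, depth at most $d$ and rank at
most $r$, where $n,d\ge2$ and $r\ge1$.

\begin{Definition}
  For the purpose of this definition, regard each sink as its own
  only successor. Let $V_h(v)$ be the set of nodes reachable from $v$
  in exactly $2^h$ steps. This set is non-empty, and
  $V_{h+1}(v)=\bigcup_{u\in V_h(v)}V_h(u)$. Put
  \[
  \New(v,z)=\Con(\Gamma_z\setminus\Gamma_v)
  \qquad\text{and}\qquad
  R_h(v)=\bigvee_{z\in V_h(v)}\New(v,z).
  \]
\end{Definition}

The formula $R_h(v)$ leaves out the items that were already present at
$v$. A derivation of $R_h(v)$ may consult these items, but it does not
have to deliver them.

\begin{Definition}\label{def:phi}
  We define monotone derivations $\Phi_h(v):\Con\Gamma_v\to R_h(v)$ by
  induction on $h$.

  \medskip\noindent\textbf{Base Case.}
  If $v$ is a sink or idle, then $R_0(v)=\true$, and $\Phi_0(v)$
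  co-weakens all items. If $v$ is branching, then $\Phi_0(v)$ is
  \[
  \Con\Gamma_v\ \to\ P\ \to\ \Con\Delta_0\vee\Con\Delta_1\ \to\
  \New(v,v_0)\vee\New(v,v_1),
  \]
  followed by $\dn c$ if $v_0=v_1$. The middle step is the local
  derivation. The other two are co-weakenings; note that
  $\Gamma_{v_i}\setminus\Gamma_v\subseteq\Delta_i$.

  \medskip\noindent\textbf{Inductive Case.}
  The derivation $\Phi_{h+1}(v)$ has five stages, in which $u$ ranges
  over $V_h(v)$:
  \[
  \begin{array}{rcl}
  \Con\Gamma_v
  &\overset{1}{\longrightarrow}&
    \Con\Gamma_v\wedge\Con\Gamma_v\\[1ex]
  &\overset{2}{\longrightarrow}&
    \Con\Gamma_v\wedge\bigvee_u\New(v,u)\\[1ex]
  &\overset{3}{\longrightarrow}&
    \bigvee_u\bigl(\New(v,u)\wedge\Con\Gamma_u\bigr)\\[1ex]
  &\overset{4}{\longrightarrow}&
    \bigvee_u\bigl(\New(v,u)\wedge\bigvee_{z\in V_h(u)}\New(u,z)\bigr)\\[1ex]
  &\overset{5}{\longrightarrow}&
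    R_{h+1}(v).
  \end{array}
  \]
  \begin{enumerate}
  \item Apply $\up c$.
  \item Apply $\Phi_h(v)$ to the right copy.
  \item Distribute the left copy over the disjunction. In the disjunct
    for $u$, co-weaken the items of $\Gamma_v\setminus\Gamma_u$ and
    duplicate $\New(v,u)$. One of the two duplicates, together with
    the items of $\Gamma_v\cap\Gamma_u$, forms $\Con\Gamma_u$.
  \item Apply $\Phi_h(u)$ to $\Con\Gamma_u$, for one $u$ after the
    other.
  \item Distribute each $\New(v,u)$. Co-weaken each disjunct
    $\New(v,u)\wedge\New(u,z)$ to $\New(v,z)$, which is possible
    because
    \[
    \Gamma_z\setminus\Gamma_v\ \subseteq\
    (\Gamma_u\setminus\Gamma_v)\cup(\Gamma_z\setminus\Gamma_u).
    \]
    Then contract the disjuncts that belong to the same $z$.
  \end{enumerate}
\end{Definition}

Unwinding this definition presents $\Phi_h(v)$ as a sequence of
derivations placed in contexts. Each of them is either a base case or
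a stage 1, 3 or 5 at some level of the recursion. We call them
\emph{blocks}. A path \emph{crosses} a subderivation if it runs from
the premise of that subderivation to its conclusion. A path that stays
in the surrounding context does not cross it.

\begin{Lemma}\label{lem:size}
  The size of $\Phi_h(v)$ is $n^{O(h+1)}$. From each atom occurrence
  in the premise of a block there are at most $n$ ways to cross that
  block.
\end{Lemma}

\begin{proof}
  Every $V_h(v)$ has at most $n$ elements. So there is an absolute
  constant $c$ such that the base case has size at most $n^c$, and so
  do stages 1, 3 and 5 together, as well as each context used in
  stages 2 and 4. Let $L_h$ and $B_h$ be the greatest number of steps
  and the greatest size of a line among the $\Phi_h(v)$. Then
  $L_{h+1}\le(n+1)L_h+n^c$ and $B_{h+1}\le B_h+n^c$. This proves the
  first claim.

  Going downwards, a path can fork only at a co-contraction. The base
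  case contains none. In each of the stages 1, 3 and 5, an occurrence
  gives rise to at most $\max(2,n)=n$ copies.
\end{proof}

The derivation $\Phi_h(v)$ has at least $2^h$ blocks. The central
observation is that a complete path crosses very few of them.

\begin{Lemma}\label{lem:cross}
  Consider a complete path of $\Phi_h(v)$ that starts in an item $P$
  of the premise and ends in a copy of an item $Q$ in the conclusion.
  Let $j=\rk P-\rk Q$. Then $j\ge1$, and the path crosses at most
  $(3h+1)j$ blocks.
\end{Lemma}

\begin{proof}
  By induction on $h$. For $h=0$ there is only one block. A complete
  path exists only if $v$ is branching. It then starts in the
  principal item and ends in an item of $\Delta_0$ or $\Delta_1$, so
  $j\ge1$.

  Now take a complete path of $\Phi_{h+1}(v)$. Stages 1, 3 and 5 copy,
  move, erase and merge items as wholes. In these stages the path
  therefore stays within copies of one item, and the rank does not
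  change.

  In stage 2 the path crosses $\Phi_h(v)$ or bypasses it, and in
  stage~4 it crosses at most one of the $\Phi_h(u)$. It cannot bypass
  both stages. Indeed, if it bypasses $\Phi_h(v)$, then it lies in the
  left copy of $\Con\Gamma_v$. Whatever stage 3 retains of that copy
  goes into one of the formulae $\Con\Gamma_u$, and this is the
  premise of $\Phi_h(u)$.

  So the path crosses one or two derivations of level $h$. By the
  induction hypothesis the rank drops by at least one in each of them,
  and these drops add up to $j$. Thus $j\ge1$, and the number of
  blocks crossed is at most
  \[
  3+(3h+1)j\ \le\ \bigl(3(h+1)+1\bigr)j .\qedhere
  \]
\end{proof}

\begin{Theorem}\label{thm:graph}
  Let $v$ be the root of a case graph of size at most $n$, depth at
  most $d$ and rank at most $r$, where $n,d\ge2$ and $r\ge1$. There
  are a set $Z$ of sinks and a monotone derivation
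  \[
  \Con\Gamma_v\ \to\ \bigvee_{z\in Z}\Con\Gamma_z
  \]
  of size $n^{O(\log d)}$ with at most $n^{O(r\log d)}$ complete paths.
\end{Theorem}

\begin{proof}
  Let $h=\lceil\log_2d\rceil$ and $Z=V_h(v)$. Since $2^h\ge d$, all
  nodes in $Z$ are sinks. Carry out stages 1 and 2 of
  Definition~\ref{def:phi} to obtain $\Con\Gamma_v\wedge R_h(v)$. Then,
  as one further block, distribute $\Con\Gamma_v$ and co-weaken the
  disjunct for $z$ to $\Con\Gamma_z$. The bound on the size follows
  from Lemma~\ref{lem:size}.

  By Lemma~\ref{lem:cross}, a complete path crosses at most
  $b=(3h+1)r+2$ blocks. It is determined by its starting point and by
  the way in which it crosses each block, since it has a unique
  continuation while it lies in the context of a block. There are at
  most $n$ starting points and at most $n$ choices at each crossing.
  Hence there are at most $n^{b+1}$ complete paths.
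\end{proof}

\section{Simulations}\label{sec:sim}

Refutations and sequent proofs are dag-like throughout this section.
Their \emph{size} is their number of symbols, including those of the
formula that is refuted or proved. Their \emph{depth} is the greatest
number of inferences on a chain leading to the last line. We assume
that every line is used in deriving the last one, and that the bounds
$n$ on size and $d$ on depth are at least $2$. We can always take
$d=n$.

\subsection{From Resolution to System \texorpdfstring{$\KS$}{KS}}

We treat resolution together with its extension to conjunctions, which
goes back to Kraj\'\i\v cek \cite{Kra}.

\begin{Definition}\label{def:rk}
  A \emph{term} is a non-empty set of atoms, read as their
  conjunction. A \emph{line} of the system $\mathrm R(k)$ is a set of
  terms with at most $k$ atoms each, read as their disjunction. A
  \emph{clause} is a line whose terms are single atoms. The rules are
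  weakening, conjunction and cut:
  \[
  \frac{C}{C\cup D}\qquad\quad
  \frac{C\cup\{\tau_0\}\quad D\cup\{\tau_1\}}
       {C\cup D\cup\{\tau_0\cup\tau_1\}}\qquad\quad
  \frac{C\cup\{\tau\}\quad D\cup\{\{\bar a\}:a\in\tau\}}{C\cup D}\ .
  \]
  A \emph{refutation} of clauses $C_1,\dots,C_m$ derives the empty
  line from them. \emph{Resolution} is $\mathrm R(1)$. The tautology
  \emph{established} by the refutation is
  $F=\bar C_1\vee\dots\vee\bar C_m$.
\end{Definition}

\begin{Theorem}\label{thm:res}
  If $F$ is established by an $\mathrm R(k)$ refutation of size $n$
  and depth at most $d$, then $F$ has a proof in $\KS$ of size
  $n^{O(k\log d)}$.
\end{Theorem}

\begin{proof}
  We read the refutation backwards as a case graph. For each term
  $\tau$ that occurs in it there are two items: the disjunction
  $\bar\tau$, of rank $|\tau|$, and $E_\tau=\bar\tau\vee\tau$, of rank
  $k+1$. Let $\mathcal E$ be the set of all $E_\tau$. The nodes are the
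  lines of the refutation, and a line $C$ is labelled by
  \[
  \Gamma_C=\mathcal E\cup\{\bar\tau:\tau\in C\}.
  \]
  The root is the empty line, whose label is $\mathcal E$. The kind of
  a node depends on how its line was obtained.
  \begin{enumerate}
  \item An initial clause is a sink.
  \item The conclusion of a weakening is idle, with the premise as its
    successor. The conclusion of a conjunction in which
    $\tau_i=\tau_0\cup\tau_1$ for some $i$ is idle too, since it
    contains the corresponding premise.
  \item The conclusion of any other conjunction is branching, with the
    premises as its successors. The principal item is
    $\overline{\tau_0\cup\tau_1}$, and $\Delta_i=\{\bar\tau_i\}$. The
    local derivation adds, by weakening, a second copy of each atom
    that $\bar\tau_0$ and $\bar\tau_1$ have in common. The ranks
    decrease because both $\tau_i$ are proper subsets of
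    $\tau_0\cup\tau_1$.
  \item The conclusion of a cut on $\tau$ is branching, with the
    premises as its successors. The principal item is $E_\tau$. We
    take $\Delta_0=\{\bar\tau\}$, and let $\Delta_1$ consist of the
    items of rank $1$ that belong to the terms $\{\bar a\}$ with
    $a\in\tau$. Then $\Con\Delta_1=\tau$, so the local derivation is
    an equation.
  \end{enumerate}
  Discard the nodes that cannot be reached from the root. The graph
  has size $n^{O(1)}$, depth at most $d$ and rank at most $k+1$. Take
  the derivation given by Theorem~\ref{thm:graph}.

  At the bottom, co-weaken the items of $\mathcal E$ in each disjunct.
  This leaves a disjunction of formulae $\bar C_i$, from which $F$
  follows by $\dn c$ and $\dn w$. These steps contain no
  co-contraction, so they do not increase the number of complete
  paths.

  At the top, derive $\Con\mathcal E$ from $\true$ by $\dn i$. Each
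  atom occurrence of $\Con\mathcal E$ is then reached by exactly one
  path from an identity. The result is a proof of $F$ in $\KSp$ whose
  size and number of complete paths are both at most
  $n^{O(k\log d)}$. Lemma~\ref{lem:copy} completes the proof.
\end{proof}

\begin{Corollary}
  System $\KS$ quasipolynomially simulates resolution: a refutation of
  size $n$ yields a proof of size $n^{O(\log n)}$.
\end{Corollary}

\begin{Remark}
  The converse fails. The functional pigeonhole principle has proofs
  of polynomial size in $\KS$ and requires exponential size in
  resolution; see \cite{Das15}. Up to quasipolynomial translations,
  $\KS$ is therefore strictly stronger than resolution.
\end{Remark}

\subsection{From the Sequent Calculus to System \texorpdfstring{$\KS$}{KS}}

For sequent proofs we apply the same theorem upside down, using the
symmetry of derivations.

\begin{Definition}
  The one-sided \emph{cut-free sequent calculus} has the axioms
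  $\vdash\true$ and $\vdash A,\bar A$ and the rules
  \[
  \frac{\vdash\Theta,A\quad\vdash\Psi,B}{\vdash\Theta,\Psi,A\wedge B}
  \qquad
  \frac{\vdash\Theta,A,B}{\vdash\Theta,A\vee B}\qquad
  \frac{\vdash\Theta,A,A}{\vdash\Theta,A}\qquad
  \frac{\vdash\Theta}{\vdash\Theta,A}\ ,
  \]
  where $\Theta$ and $\Psi$ are multisets of formulae. The
  \emph{conjunctive depth} of a formula is the greatest number of
  connectives $\wedge$ on a branch of its binary syntax tree.
\end{Definition}

\begin{Theorem}\label{thm:seq}
  Let $F$ have conjunctive depth at most $r\ge1$. If $\vdash F$ has a
  dag-like cut-free sequent proof of size $n$ and depth at most $d$,
  then $F$ has a proof in $\KS$ of size $n^{O(r\log d)}$.
\end{Theorem}

\begin{proof}
  Every formula in the sequent proof is a subformula of $F$. For each
  subformula $B$ of $F$ that is not a disjunction, take an item with
  formula $\bar B$. Its rank is the conjunctive depth of $B$. Let
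  $\fl(B)$ consist of this single item, and put
  $\fl(A\vee A')=\fl(A)\cup\fl(A')$. For every subformula $A$, the
  formula $\bar A$ is equal to a conjunction of the items in $\fl(A)$,
  in which each occurs at least once and at most $n$ times.

  The nodes of the case graph are the sequents of the proof. A sequent
  is labelled by the union of the sets $\fl(A)$ over its formulae $A$,
  and its successors are its premises. Axioms are sinks. Conclusions
  of the three unary rules are idle. The conclusion of the rule for
  $A\wedge B$ is branching, with the item of $A\wedge B$ as its
  principal item and with $\Delta_0=\fl(A)$ and $\Delta_1=\fl(B)$.
  These sets contain only items of smaller rank. The local derivation
  $\bar A\vee\bar B\to\Con\fl(A)\vee\Con\fl(B)$ co-weakens the
  repetitions. The graph has size $n^{O(1)}$, depth at most $d$ and
  rank at most $r$.

  Take the derivation given by Theorem~\ref{thm:graph}, and put
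  $\bar F\to\Con\fl(F)$ on top of it by co-weakening. For a sink $z$
  with axiom $\vdash A_z,\bar A_z$, continue from $\Con\Gamma_z$ to
  $\bar A_z\wedge A_z$ by making at most $n$ copies of each item. For
  the axiom $\vdash\true$, put $A_z=\true$ and note that
  $\Con\Gamma_z=\false=\bar A_z\wedge A_z$. We obtain a monotone
  derivation
  \[
  \bar F\ \to\ \bigvee_{z\in Z}(\bar A_z\wedge A_z)
  \]
  whose size and number of complete paths are at most
  $n^{O(r\log d)}$. Its dual leads from
  $\bigwedge_{z\in Z}(A_z\vee\bar A_z)$ to $F$ and satisfies the same
  bounds. Derive its premise by $\dn i$ and apply
  Lemma~\ref{lem:copy}.
\end{proof}

The bound is quasipolynomial whenever the conjunctive depth of $F$ is
polylogarithmic in $n$. This covers all formulae of logarithmic depth.
The nesting of disjunctions is not restricted.

\subsection{Resolution of Bounded Width}

The \emph{width} of a resolution refutation is the greatest number of
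atoms in one of its clauses. For small width there is a cheaper way of
leaving atoms alone. We store the known atoms in a tree, ordered by
age. An atom then has to move only when an older one is forgotten, and
this can happen to it only a few times.

\begin{Theorem}\label{thm:width}
  If $F$ is established by a resolution refutation of size $n$ and
  width at most $w\ge1$, then $F$ has a proof in $\KS$ of size
  $(n\cdot w!)^{O(w)}$. In particular, $\KS$ polynomially simulates
  resolution of any fixed width.
\end{Theorem}

\begin{proof}
  For a line $v$ of the refutation, let $A_v$ be the set of negations
  of its atoms. In $\mathrm R(1)$ a conjunction is a weakening of
  either of its premises, and we treat it as such. So if $v$ is not an
  initial clause, there are two possibilities. Either it has one
  premise $v_0$, with $A_{v_0}\subseteq A_v$. Or it has two premises,
  with $A_{v_0}\subseteq A_v\cup\{\bar x\}$ and
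  $A_{v_1}\subseteq A_v\cup\{x\}$ for some atom $x$.

  Let $\mathcal T$ be the set of all sequences without repetition,
  including the empty sequence $\varepsilon$, whose entries lie in a
  single set $A_v$. A \emph{position} is a pair $(v,\sigma)$ in which
  $\sigma$ enumerates $A_v$. Both $|\mathcal T|$ and the number of
  positions are at most $N=3n\cdot w!$. For a set $X$ of positions and
  $\sigma\in\mathcal T$, define
  \[
  U_X(\sigma)\ =\ e_X(\sigma)\ \vee
  \bigvee_{a:\ \sigma a\in\mathcal T}\bigl(a\wedge U_X(\sigma a)\bigr),
  \]
  where $e_X(\sigma)$ is $\true$ if $(v,\sigma)\in X$ for some $v$,
  and $\false$ otherwise. The formula $U_X(\varepsilon)$ has size
  $O(N)$. It has one atom occurrence for each non-empty
  $\rho\in\mathcal T$, which we call the occurrence \emph{at} $\rho$.
  Only its units depend on $X$.

  \medskip\noindent\textbf{Rounds.}
  Initially $X$ contains just the position of the empty last line.
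  Then $e_X(\varepsilon)=\true$, so $U_X(\varepsilon)$ follows from
  $\true$ by $\dn w$. In each round we choose $(v,\sigma)\in X$ such
  that $v$ is not an initial clause and, subject to this, is as late
  in the refutation as possible. We replace it by a position
  $(v_i,\sigma_i)$ for each premise $v_i$. Here $\sigma_i$ arises from
  $\sigma$ by deleting the atoms outside $A_{v_i}$ and then appending
  the atom of $A_{v_i}\setminus A_v$, if there is one. No position is
  chosen twice, so there are at most $N$ rounds.

  We derive the formula after a round from the formula before it.
  Write $e_X(\sigma)=\true$ as $e\vee\true$, where $e$ is the value of
  this unit once $(v,\sigma)$ has been removed from $X$. If $v$ has
  one premise, call the extra unit $\lambda_0$. If it has two, apply
  an identity to the extra unit to obtain $\lambda_0\vee\lambda_1$
  with $\lambda_0=\bar x$ and $\lambda_1=x$, and co-weaken $\lambda_i$
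  to $\true$ if $A_{v_i}\subseteq A_v$. Each $\lambda_i$ is now an
  extra disjunct of the subformula for $\sigma$. We \emph{transport}
  these disjuncts one after the other.

  \medskip\noindent\textbf{Transports.}
  Let $\pi$ be the longest prefix of $\sigma$ that lies within
  $A_{v_i}$. It is also a prefix of $\sigma_i$.
  \begin{enumerate}
  \item For each entry $a$ of $\sigma$ after $\pi$, starting with the
    last, distribute:
    \[
    a\wedge(Y\vee Z)\ \to\ (a\wedge Y)\vee(a\wedge Z).
    \]
    Here $Z$ is the disjunct being transported and $Y$ is the rest of
    the subformula. Afterwards $a\wedge Z$ takes the role of $Z$. At
    the end, $Z$ is an extra disjunct of the subformula for $\pi$.
  \item In $Z$, co-weaken the atoms outside $A_{v_i}$. Now $Z$ is
    equal to $a_1\wedge(\dots\wedge(a_j\wedge\true))$, where
    $\sigma_i=\pi a_1\dots a_j$.
  \item Factor $a_1,\dots,a_j$ in this order, merging them with the
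    occurrences at $\pi a_1$, $\pi a_1a_2$, \dots, $\sigma_i$. The
    remaining unit $\true$ arrives in the subformula for $\sigma_i$
    and turns the unit there into $\true$.
  \end{enumerate}
  During a transport, the occurrence at $\rho$ has exactly one path to
  the occurrence at $\rho$. It has at most one further path through
  the transport. This happens only if $\rho$ is a prefix of $\sigma$
  that is longer than $\pi$ and whose last entry is kept. That path
  ends at the sequence obtained from $\rho$ by removing the deleted
  atoms. The entry of $\sigma$ immediately after $\pi$ is deleted, so
  this sequence is \emph{strictly shorter} than $\rho$. The atoms
  $\lambda_i$ are not copied before they reach their place in the
  tree.

  \medskip\noindent\textbf{Counting.}
  After the last round, all positions in $X$ belong to initial
  clauses. Distribute all atoms, from the leaves of the tree towards
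  its root. This makes at most $N$ copies of each occurrence and
  yields
  \[
  \bigvee_{\sigma\in\mathcal T}\bigl(\Con\sigma\wedge e_X(\sigma)\bigr).
  \]
  Co-weaken the atoms in the disjuncts with $e_X(\sigma)=\false$. The
  other disjuncts are equal to negations of initial clauses, so $F$
  follows by $\dn c$ and $\dn w$.

  We have built a proof in $\KSp$ of size $N^{O(1)}$. A complete path
  starts at one of at most $2N$ atoms created by identities, and
  enters the tree at a sequence of length at most $w$. It then moves
  to a shorter sequence in at most $w-1$ of the at most $2N$
  transports, and stays where it is in the others. Finally it takes
  one of at most $N$ routes to the conclusion. So there are at most
  $(2N+1)^{w+1}$ complete paths, and Lemma~\ref{lem:copy} applies.
\end{proof}

\subsection{Substitution}

\begin{Definition}
  The rule $\sub$ replaces, in the whole line, each propositional
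  variable $x$ by a formula $R_x$ and each $\bar x$ by $\bar R_x$. It
  cannot be applied inside a context.
\end{Definition}

Bruscoli and Guglielmi \cite{BruGug} ask for the relative strength of
$\KS\cup\{\sub\}$ and $\KS\cup\{\up{ac},\sub\}$. As in \cite{Str}, we
let substitution act on the variables from which atoms are built.

\begin{Theorem}\label{thm:sub}
  Every proof of size $n$ in $\KS\cup\{\up{ac},\sub\}$ can be
  transformed into a proof of the same formula of size $O(n^2)$ in
  $\KS\cup\{\sub\}$. Hence the two systems are polynomially
  equivalent.
\end{Theorem}

\begin{proof}
  Consider a step from $S\{a\}$ to $S\{a\wedge a\}$. Instead, apply
  the substitution that replaces $a$ by $a\wedge a$, and thus $\bar a$
  by $\bar a\vee\bar a$, and fixes all other variables. This has the
  desired effect on the chosen occurrence. It remains to restore the
  context. Each $\bar a\vee\bar a$ is restored by a contraction. Each
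  unwanted $a\wedge a$ is restored by
  \[
  a\wedge a=(\false\vee a)\wedge a
  \ \overset{\sw}{\longrightarrow}\ (\false\wedge a)\vee a
  \ \overset{\dn w}{\longrightarrow}\ (\true\wedge a)\vee a=a\vee a
  \ \overset{\dn{ac}}{\longrightarrow}\ a .
  \]
  For a line of size $\ell$ this takes $O(\ell)$ steps on lines of
  size $O(\ell)$. Summing over all lines gives the bound.
\end{proof}

\begin{Corollary}
  System $\KS\cup\{\sub\}$ quasipolynomially simulates Frege systems.
\end{Corollary}

\begin{proof}
  System $\SKS$ polynomially simulates Frege systems \cite{BruGug}.
  Every proof in $\SKS$ can be transformed, in quasipolynomial time,
  into a proof of the same formula in $\KS\cup\{\up{ac}\}$
  \cite{Jer,BGGP}. Now apply Theorem~\ref{thm:sub}.
\end{proof}

\section{Conclusions}

System $\KS$ has no rule for sharing, yet it simulates dag-like
resolution at quasipolynomial cost, and at polynomial cost when the
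width is bounded. The reason is the atomicity of its structural rules.
Removing co-contraction costs only as much as there are paths, and a
derivation can be arranged so that an atom bypasses the inferences
that do not concern it. The symmetry of derivations carries the same
construction over to dag-like cut-free sequent proofs.

The main question left is whether the logarithm in the exponent of
Theorem~\ref{thm:res} is necessary. A wide clause can contain atoms of
many different ages, and both of our constructions pay for keeping
them apart. We expect that some such cost is unavoidable.

\begin{Conjecture}
  There are tautologies that are established by resolution refutations
  of polynomial size and have no proofs of polynomial size in $\KS$.
\end{Conjecture}

Lemma~\ref{lem:cross} needs the rank to drop whenever an item is
split, and this limits the method in two ways. For sequent proofs of
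formulae of large conjunctive depth it gives no useful bound. It also
does not cover the versions of $\mathrm R(k)$ that add axioms
$x\vee\bar x$ or a rule for shortening terms to
Definition~\ref{def:rk}. Treating those would be a first step towards
deciding whether $\KS$ quasipolynomially simulates Frege systems of
bounded depth.

Finally, Theorem~\ref{thm:sub} shows that co-contraction adds nothing
to $\KS$ with substitution, up to a polynomial. We do not know whether
the same holds for cut.

\end{document}
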